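\documentclass[a4paper,11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ss}{\mathbb{S}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhi}{\varphi}

\begin{document}

\title{A short proof of boundary area rigidity in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

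\begin{abstract}
Alvarez, Lefeuvre, Lowe and Smith proved that a generic area simple metric on the three-ball is determined, among nearby conformal metrics, by the areas of the minimal discs spanning round circles. We give a short, self-contained proof that uses no microlocal analysis. The discs are the level sets of a single function, whose derivative in the direction variable is a diffeomorphism by the Rad\'o--Kneser--Choquet argument. Radon's inversion formula then holds up to a compact error. For analytic metrics, injectivity follows by translating the resulting integral equation, and a calibration controls the nonlinear term. The conformal factor only needs to be small in $C^{11}$, instead of $C^{14}$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

Michel's boundary rigidity problem \cite{Mic81} is to recover a Riemannian metric from the lengths of geodesics joining boundary points. Alexakis--Balehowsky--Nachman \cite{ABN20} raised the corresponding question for areas of minimal surfaces. Their work, like that of C\^arstea--Liimatainen--Tzou \cite{CLT24} and C\^arstea--Lassas--Liimatainen--Tzou \cite{CLLT26}, uses infinite-dimensional families of surfaces and Calder\'on-type problems. Busch--Liimatainen--Salo--Tzou \cite{BLST25} instead linearized the problem to a Radon transform. With an overdetermined finite-dimensional family, they recovered small conformal changes of an analytic metric that are trivial outside the manifold.

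Alvarez--Lefeuvre--Lowe--Smith \cite{ALLS26a} then showed that, on a three-dimensional ball, the three-parameter family of round circles suffices, with no condition on the conformal factor at the boundary. Their proof builds a double fibration of the unit tangent bundle, extends it across the boundary, and shows that the normal operator is an analytic pseudodifferential operator. The purpose of this paper is to prove their theorem by more elementary means.

\subsection{Main rigidity result}

Let $\B\subset\R^3$ be the closed unit ball. We fix a real analytic manifold with boundary $X$, diffeomorphic to $\B$, and an analytic diffeomorphism $\alpha:\partial X\to\Ss^2$. The \emph{round circles} are the curves
\[
c(\omega,t):=\{x\in\partial X:\alpha(x)\cdot\omega=t\},\qquad (\omega,t)\in\Ss^2\times(-1,1).
\]
Surfaces in $X$ are always compact, embedded and regular up to their boundary, and they meet $\partial X$ exactly along that boundary. The \emph{boundary area spectrum} $\cA_g(\omega,t)$ of a metric $g$ is the infimum of the areas of the oriented minimal surfaces bounded by $c(\omega,t)$.

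\begin{defi}[{\cite[Definitions 1.1 and 1.7]{ALLS26a}}]
A smooth metric $g$ on $X$ is \emph{area simple} if $\partial X$ has positive mean curvature, each $c(\omega,t)$ bounds exactly one minimal disc $D(\omega,t)$, and the Jacobi operator of this disc has positive first Dirichlet eigenvalue.
\end{defi}

Curvature conditions that imply area simplicity are given in \cite{ALLS26b}.

\begin{theorem}[Local rigidity]\label{thm:main}
There is a set $\cU_\alpha$ of area simple metrics which is open and dense among them in the $C^{20}$ topology, contains all the real analytic ones, and has the following property. For each $g\in\cU_\alpha$ there are $\eps,C>0$ such that every $f\in C^{11}(X)$ with $\|f\|_{C^{11}}<\eps$ satisfies
\[
\|f\|_{L^1(X)}\le C\,\|\cA_{e^{2f}g}-\cA_g\|_{L^\infty}^{8/11}.
\]
In particular, $\cA_{e^{2f}g}=\cA_g$ implies $f=0$.
\end{theorem}

This contains \cite[Theorem 1.3]{ALLS26a}, where $f$ is small in $C^{14}$ and the topology on metrics is $C^N$ for an unspecified $N$.

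\subsection{The foliated Plateau problem}

In the Euclidean ball, the discs are the level sets of the functions $x\mapsto x\cdot\omega$. All the geometry we need is contained in the following substitute for these functions. Given a function $\fhi$ on $X\times\Ss^2$, we extend it by $\fhi(x,\lambda\omega)=\lambda\fhi(x,\omega)$ for $\lambda>0$, and set
\[
Y_\omega(x):=\partial_\xi\fhi(x,\xi)|_{\xi=\omega}\in\R^3 .
\]
Euler's identity gives $\omega\cdot Y_\omega=\fhi(\cdot,\omega)$.

\begin{theorem}[Defining function]\label{thm:phi}
Let $g$ be area simple and let $k\ge2$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item On a neighbourhood of $g$ in the space of $C^{4k}$ metrics, there is a continuous map $g'\mapsto\fhi_{g'}\in C^k(X\times\Ss^2)$ such that $\dd_x\fhi_{g'}$ never vanishes and $\fhi_{g'}(x,\omega)=\alpha(x)\cdot\omega$ on $\partial X$. For $|t|<1$, the set $\{\fhi_{g'}(\cdot,\omega)=t\}$ is a disc. It is the only $g'$-minimal surface bounded by $c(\omega,t)$, and it minimizes area. Every smooth metric in this neighbourhood is area simple.
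\item The function $\fhi=\fhi_g$ is smooth on $X\times\Ss^2$, and analytic if $g$ is.
\item For $\fhi=\fhi_g$, each $Y_\omega$ is a diffeomorphism from $X$ onto $\B$.
\end{enumerate}
\end{theorem}

Thus $Y_\omega$ carries $D(\omega,t)$ to the flat disc $\B\cap\{y\cdot\omega=t\}$. Item (iii) is the form that the Bolker condition takes here.

\subsection{Analysis of the Radon transform}

For area simple $g$, let $Rh(\omega,t)$ be the integral of $h\in C(X)$ over $D(\omega,t)$, and put $Rh(\omega,t)=0$ for $|t|\ge1$. Write $\|\cdot\|_{\cM}$ for the total variation norm of a measure on $\R$, taken to be $+\infty$ on other distributions.

\begin{theorem}[Stability of the Radon transform]\label{thm:radon}
Every analytic area simple metric has a $C^{20}$ neighbourhood in which each smooth metric is area simple and satisfies, for some $C>0$,
\[
\|h\|_{L^1(X)}\le C\sup_{\omega\in\Ss^2}\|\partial_t^2Rh(\omega,\cdot)\|_{\cM},\qquad h\in C(X).
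\]
\end{theorem}

\subsection{Strategy of proof}

There are three main steps.

\subsubsection{Flattening the discs} The components of $Y_\omega$ are quotients of Jacobi fields. On each disc they solve one elliptic equation without zeroth order term, and they send the boundary diffeomorphically to a round circle. Kneser's argument shows that such a map is nonsingular.

\subsubsection{Translating an integral equation} Applied to $Rh$ with a suitable weight, Radon's inversion formula returns $h+Kh$, where $K$ has a weakly singular kernel. For analytic $g$, conjugating $K$ by translations gives an analytic family of compact operators. If $h+Kh=0$, the translates of $h$ therefore depend analytically on the translation. This is impossible for a nonzero function of compact support.

\subsubsection{Calibrating} The minimal foliations provide calibrations for $g$. An explicit correction makes them almost calibrations for $e^{2f}g$, and gives the linearization of the area with an error $O(\|f\|_{C^1}^2)$. Interpolation finishes the proof.

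\subsection{Comparison with earlier works}

\subsubsection{The original proof} We use no result of \cite{ALLS26a}, but we borrow from it. The treatment of small discs in \S\ref{sec:small}, by rescaling and showing that the Taylor coefficients are polynomials, is a condensed version of \cite[\S4]{ALLS26a}. The local families of discs and the maximum principle argument for their uniqueness are also as in that paper.

The three steps above replace the rest of its proof. Lemma \ref{lem:kneser} replaces the study of nodal graphs, the Gauss map and the Bolker condition in \cite[\S5]{ALLS26a}, and extending the double fibration reduces to extending one function. Propositions \ref{prop:inversion} and \ref{prop:translation} replace the smooth and analytic pseudodifferential calculus of \cite[\S6 and Appendix A]{ALLS26a}. Lemma \ref{lem:calibration} replaces the twice differentiable dependence of the area on the metric. We do not treat the other results of that paper, such as those on general curvature functions or its Lipschitz estimate in $H^{-2}$.

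\subsubsection{Generalized Radon transforms} Transforms given by a defining function, and their reduction to a Fredholm equation, are due to Beylkin \cite{Bey84}. Proposition \ref{prop:inversion} is a version of his formula, with the dependence on the data made explicit. Injectivity for analytic data goes back to Boman--Quinto \cite{BQ87}, and Homan--Zhou \cite{HZ17} proved generic injectivity and stability in Beylkin's setting. Both papers rely on analytic microlocal analysis. We use instead the parameter trick known from the regularity theory of nonlinear equations \cite{Ang90}. Perturbing from analytic metrics and closing the estimate by interpolation is the scheme of Stefanov--Uhlmann \cite{SU05,SU09}.

\subsubsection{Other ingredients} The proof of Lemma \ref{lem:kneser} is Kneser's \cite{Kne26}; see \cite{AN01} for variable coefficients. Embedding a minimal surface by Jacobi fields in order to verify the Bolker condition already appears in \cite{BLST25}, with targets of higher dimension. The calibration attached to a minimal foliation is classical; see \cite{HL82}.

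\subsection{Organization of the paper}

We collect classical tools in \S\ref{sec:prelim} and study small discs in \S\ref{sec:small}. Theorems \ref{thm:phi}, \ref{thm:radon} and \ref{thm:main} are proved in \S\ref{sec:plateau}, \S\ref{sec:radon} and \S\ref{sec:rigidity} respectively.

\section{Preliminaries}\label{sec:prelim}

\subsection{Classical results}

Besides Schauder theory, the maximum principle and Hopf's lemma \cite{GT01}, we use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F:morrey} A $C^{2,1/2}$ solution of an analytic, strongly elliptic, second order nonlinear system is analytic in the interior. It is also analytic up to any analytic part of the boundary on which its Dirichlet data are analytic \cite{Mor58}.
\item\label{F:hw} Let $u$ be a nonconstant solution of $\operatorname{div}(\lambda\nabla u)=0$ on a connected surface, with $\lambda>0$ smooth. If $\dd u(p)=0$, then in an isothermal coordinate $z$ centred at $p$ one has $u-u(p)=\operatorname{Re}(cz^n)+o(|z|^n)$, with $c\neq0$ and $n\ge2$ \cite{HW53}.
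\item\label{F:radon} If $h\in C_c^\infty(\R^3)$ and $R^{\mathrm{euc}}h(\nu,t)$ is its integral over the plane $\{y\cdot\nu=t\}$, then $h(x)=-\frac1{8\pi^2}\int_{\Ss^2}(\partial_t^2R^{\mathrm{euc}}h)(\nu,x\cdot\nu)\,\dd\nu$ \cite[Chapter I]{Hel11}.
\item\label{F:interp} On the circle, $\|G\|_{C^3}\le C\|G\|_{C^0}^{8/11}\|G\|_{C^{11}}^{3/11}$. On $\B$, $\|h\|_{C^1}\le C\|h\|_{L^1}^{5/7}\|h\|_{C^{11}}^{2/7}$. These are Gagliardo--Nirenberg inequalities \cite{Nir59}.
\item\label{F:dense} Analytic metrics on $X$ are dense in every $C^N$ topology. This follows from the analytic embedding theorem \cite{Gra58} and polynomial approximation.
\end{enumerate}

When needed, metrics are extended slightly beyond $\partial X$ by a fixed bounded linear operator, or by analytic continuation in statements about analyticity. The discs we construct lie in $X$, so this choice does not affect them.

\subsection{The Dirichlet problem with parameters}

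Let $\Sigma$ be a compact surface with boundary and let $\mu\in\R^d$. Consider a quasilinear elliptic problem with smooth data,
\begin{equation}\label{eq:dirichlet}
A^{ij}(\mu,w,U,\dd U)\,\partial_i\partial_jU+F(\mu,w,U,\dd U)=0,\qquad U|_{\partial\Sigma}=v(\mu,\cdot).
\end{equation}

\begin{lemma}\label{lem:ift}
Let $U_0$ be a smooth solution for $\mu=\mu_0$ at which the linearized problem has trivial kernel, and let $k\ge2$.
\begin{enumerate}[label=\emph{(\roman*)}]
\item For $\mu$ near $\mu_0$ and coefficients $C^{4k-1}$-close to $(A,F)$, there is exactly one solution $U(\mu)$ that is $C^{2,1/2}$-close to $U_0$. The map $\mu\mapsto U(\mu)\in C^{k+1,1/2}(\Sigma)$ is of class $C^{3k-1}$, and in this topology it depends continuously on the coefficients.
\item If $\Sigma,A,F,v$ are analytic, then $\mu\mapsto U(\mu)\in C^{2,1/2}(\Sigma)$ is analytic, and $U$ is jointly analytic in $(\mu,w)$ up to $\partial\Sigma$.
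\end{enumerate}
\end{lemma}

\begin{proof}
Composition with a function of class $C^{l+j+1}$ is a $C^j$ map on $C^{l,1/2}$, whose derivatives depend continuously on that function. The linearization is invertible by Schauder theory. So (i) is the implicit function theorem, applied with $l=k-1$ and $j=3k-1$, and with $l=0$ for uniqueness.

For analytic data, the same theorem in complex H\"older spaces extends $U(\mu)$ holomorphically to complex $\mu$. Then $\Delta_\mu U=0$, where $\Delta_\mu$ is the Laplacian of $\mathbb C^d=\R^{2d}$. Adding this equation to \eqref{eq:dirichlet} gives a strongly elliptic system for $(\operatorname{Re}U,\operatorname{Im}U)$ in the variables $(\mu,w)$, and \ref{F:morrey} applies.
\end{proof}

\subsection{Graphs over the boundary}

Fix an area simple metric $g$. We call $\alpha^{-1}(\pm\omega)$ the \emph{poles} of $\omega$. Near $\alpha^{-1}(\omega)$ we use coordinates $(q,z)$, where $z\geq0$ is the $g$-distance to $\partial X$, and $q$ is the projection to $\omega^\perp$ of the image under $\alpha$ of the nearest boundary point. We identify $\omega^\perp$ with $\R^2$ by an orthonormal basis that is locally analytic in $\omega$. For $t$ near $1$,
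\[
c(\omega,t)=\{z=0,\ |q|^2=s\},\qquad s:=1-t^2 .
\]
These coordinates stay fixed when $g$ is replaced by a nearby metric $g'$. A graph $z=u(q)$ is $g'$-minimal if and only if
\begin{equation}\label{eq:graph}
A^{ij}(\omega,q,u,\dd u)\,\partial_i\partial_ju+F(\omega,q,u,\dd u)=0 .
\end{equation}
Here $A$ is positive definite, and $A,F$ involve at most one derivative of $g'$. Moreover $F(\omega,q,0,0)>0$, because it is a positive multiple of the mean curvature of $\partial X$.

It follows that each $D(\omega,t)$ is transverse to $\partial X$. Otherwise, near a point of tangency, it would be the graph of a function $u\ge0$ with $A^{ij}\partial_i\partial_ju<0$, and $u$ and $\dd u$ would both vanish at a boundary point of its domain. This contradicts Hopf's lemma.

\section{The asymptotic analysis of small discs}\label{sec:small}

\begin{prop}\label{prop:small}
Let $\omega_0\in\Ss^2$ and $k\ge2$. There is $s_0>0$ such that, for $g'$ near $g$ in $C^{4k}$, there is a $C^k$ function $u(\omega,q,s)$, defined for $\omega$ near $\omega_0$ and $|q|^2\le s\le s_0$, with the following properties.
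\begin{enumerate}[label=\emph{(\roman*)}]
\item For $s>0$, the graph of $u(\omega,\cdot,s)$ is a $g'$-minimal disc bounded by $c(\omega,\sqrt{1-s})$.
\item $\partial_su>0$, and $u\in C^k$ depends continuously on $g'$.
\item If $g'=g$ is analytic, then $u$ is analytic near $(\omega_0,0,0)$.
\end{enumerate}
\end{prop}

\begin{proof}
\emph{Rescaling.} Put $s=r^2$, $q=rw$ and $u=r^2U(w)$, with $w$ in the closed unit disc $\D$. Equation \eqref{eq:graph} becomes
\begin{equation}\label{eq:rescaled}
A^{ij}(\omega,rw,r^2U,r\,\dd U)\,\partial_i\partial_jU+F(\omega,rw,r^2U,r\,\dd U)=0,\qquad U|_{\partial\D}=0,
\end{equation}
which makes sense for $r$ of either sign. Let $L:=A^{ij}(\omega,0,0,0)\partial_i\partial_j$. At $r=0$ the problem reads $LU=-F(\omega,0,0,0)$. Its solution is $U_0=\lambda(1-|w|^2)$ with $\lambda=\lambda(\omega)>0$, and its linearization is $L$. Lemma \ref{lem:ift} gives a solution $U(\omega,r,w)$ for small $r$. Denote its Taylor coefficients at $r=0$ by $U_j(\omega,w)$, for $j\le2k-2$, or for all $j$ in the analytic case.

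\smallskip
\emph{The coefficients are polynomials.} Let $\cP_j$ be the span of the monomials in $w$ of degrees $j,j-2,j-4,\dots$, so that $\cP_i\cP_j\subset\cP_{i+j}$. We show by induction that $U_j\in\cP_{j+2}$, the case $j=0$ being known. Let $V:=\sum_{i<j}r^iU_i$. In each of
\[
rw,\qquad r^2V,\qquad r\,\dd V,\qquad \dd^2V,
\]
the coefficient of $r^i$ has entries in $\cP_i$, and the first three vanish at $r=0$. Expanding $A$ and $F$, we see that the coefficient of $r^j$ in \eqref{eq:rescaled} is $LU_j$ plus an element of $\cP_j$. Thus $LU_j\in\cP_j$. The endomorphism $P\mapsto L\big((1-|w|^2)P\big)$ of $\cP_j$ is injective by the maximum principle, hence onto. Uniqueness for the Dirichlet problem now gives $U_j\in(1-|w|^2)\cP_j\subset\cP_{j+2}$.

Writing $U_j=\sum_\gamma c_{j\gamma}(\omega)w^\gamma$, we conclude that
\[
P_j(\omega,q,s):=r^{j+2}U_j(\omega,q/r)=\sum_\gamma c_{j\gamma}(\omega)\,q^\gamma s^{(j+2-|\gamma|)/2}
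\]
is a polynomial in $(q,s)$.

\smallskip
\emph{Regularity.} Taylor's formula in $r$ gives
\[
u=\sum_{j\le2k-2}P_j(\omega,q,s)+s^{k+1/2}\,W\big(\omega,\sqrt s,q/\sqrt s\big).
\]
The integral remainder $W$ involves $2k-1$ derivatives of $U$ in $r$. By Lemma \ref{lem:ift}, $W$ and the $c_{j\gamma}$ are therefore of class $C^k$, and continuous in $g'$. On $\{|q|^2\le s\}$, each derivative of the last term costs at most a factor $s^{-1}$. Its derivatives of order at most $k$ are thus $O(\sqrt s\,\|W\|_{C^k})$. Hence $u$ is $C^k$ up to $s=0$ and depends continuously on $g'$.

Since $\partial_su(\omega,0,0)=\lambda>0$, we obtain (ii) by reducing $s_0$. As $u=0$ for $s=|q|^2$, it follows that $u>0$ for $s>|q|^2$, which gives (i).

In the analytic case, Cauchy's estimates give $|c_{j\gamma}(\omega)|\le C^{1+j+|\gamma|}$ for complex $\omega$ near $\omega_0$. The coefficient of $q^\gamma s^i$ in $\sum_jP_j$ is $c_{j\gamma}$ with $j=2i+|\gamma|-2$, so this power series converges near $(q,s)=0$. Its sum is $u$ where $|q|^2\le s$, because $\sum_j r^jU_j$ converges to $U$ uniformly on $\D$ for small $r$.
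\end{proof}

\section{The foliated Plateau problem and the Bolker condition}\label{sec:plateau}

\subsection{The defining function}

\begin{proof}[Proof of Theorem \ref{thm:phi}, (i) and (ii)]
\emph{Local families.} Let $D=D(\omega_0,t_0)$. Since $D$ is transverse to $\partial X$, there is a vector field near $D$ that is transverse to $D$ and tangent to $\partial X$. One may take
\[
(|\nabla\rho|^2+\rho^2)\,n-\langle n,\nabla\rho\rangle\nabla\rho ,
\]
where $n$ is the gradient of the signed distance to a small extension of $D$, and $\rho$ solves $\Delta\rho=-1$ with $\rho|_{\partial X}=0$. If $g$ is analytic, then so are $D$ and this field, by \ref{F:morrey}.

Its flow identifies a neighbourhood of $D$ with $D\times(-\delta,\delta)$, and the nearby part of $\partial X$ with $\partial D\times(-\delta,\delta)$. Nearby circles are graphs of functions $v(\omega,t,\cdot)$ on $\partial D$, and we may assume that $\partial_tv>0$. The minimal surface equation for graphs has the form \eqref{eq:dirichlet}. Up to positive factors, its linearization at $D$ is the Jacobi operator.

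Lemma \ref{lem:ift} gives $g'$-minimal graphs $U(\omega,t,\cdot)$ spanning the nearby circles. At $(g,\omega_0,t_0)$, the function $\partial_tU$ solves the linearized equation with positive boundary values. The first Dirichlet eigenvalue is positive, so the maximum principle holds and $\partial_tU>0$. This inequality persists for nearby $(g',\omega,t)$.

\smallskip
\emph{Gluing.} Cover $\Ss^2\times[-1,1]$ by finitely many small compact pieces, on each of which either this construction or Proposition \ref{prop:small} applies. Near $t=-1$ we use $c(\omega,t)=c(-\omega,-t)$. For $g'=g$, all the resulting discs are the $D(\omega,t)$, by area simplicity. For $g'$ near $g$, two discs obtained on an overlap are both $C^3$-close to $D(\omega,t)$, after rescaling if both come from Proposition \ref{prop:small}. They coincide by the uniqueness in Lemma \ref{lem:ift}.

We thus have one family of discs $D'(\omega,t)$, which we complete by $D'(\omega,\pm1):=\{\alpha^{-1}(\pm\omega)\}$. The set
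\[
M:=\{(x,\omega,t):x\in D'(\omega,t)\}\subset X\times\Ss^2\times[-1,1]
\]
is compact. Since $\partial_tU>0$ and $\partial_su>0$, the maps $(w,t)\mapsto(w,U)$ and $(q,s)\mapsto(q,u)$ are local diffeomorphisms of manifolds with boundary. So $M$ is locally the graph $t=\fhi(x,\omega)$ of a $C^k$ function on an open subset of $X\times\Ss^2$, with $\dd_x\fhi\ne0$. The projection $M\to X\times\Ss^2$ is therefore a covering. It has one sheet, because over $x\in\partial X$ we must have $t=\alpha(x)\cdot\omega$.

This defines $\fhi_{g'}$ globally, and the inverse function theorem shows that it depends continuously on $g'$. For $g'=g$ the function does not depend on $k$, so it is smooth. If $g$ is analytic, it is analytic by Lemma \ref{lem:ift}(ii) and Proposition \ref{prop:small}(iii).

\smallskip
\emph{Uniqueness and minimality.} Write $\fhi=\fhi_{g'}(\cdot,\omega)$, and let $S$ be a $g'$-minimal surface bounded by $c(\omega,t)$. Suppose that $\fhi|_S$ has a maximum or minimum $t'\ne t$. It is attained only in the interior of $X$, where $S$ touches $D'(\omega,t')$ from one side. By the strong maximum principle, $S\cap D'(\omega,t')$ is a closed surface inside a disc, which is absurd. Hence $S=D'(\omega,t)$.

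The unit field $n=\nabla\fhi/|\nabla\fhi|$ is divergence free, since the level sets are minimal. The $2$-form $\iota_n\vol_{g'}$ is therefore closed. It is bounded by the area element on every surface, with equality on $D'(\omega,t)$, so this disc minimizes area by Stokes' theorem. Finally, varying $t$ gives the positive Jacobi field $1/|\nabla\fhi|$ on the closed disc, so the first Dirichlet eigenvalue is positive. Thus $g'$ is area simple whenever it is smooth.
\end{proof}

\subsection{The Bolker condition}

\begin{lemma}\label{lem:kneser}
Let $\fhi=\fhi_g$, and let $e\in\omega^\perp$ be nonzero. The restriction $u$ of $e\cdot Y_\omega$ to $D=D(\omega,t)$ has no critical point, in the interior or on the boundary.
\end{lemma}

\begin{proof}
The surfaces $\{\fhi(\cdot,\omega+\eps e)=t\}$ are minimal. Their normal velocity at $\eps=0$ is $-uv$, where $v:=1/|\nabla\fhi|$. So both $uv$ and $v$ are Jacobi fields, and it follows that
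\[
\operatorname{div}_D(v^2\nabla_Du)=0 .
\]
On $\partial D$ we have $u=e\cdot\alpha$, a nonconstant linear function on a round circle. Its tangential derivative vanishes only at its maximum and minimum, and there the normal derivative is nonzero by Hopf's lemma.

Suppose that $\dd u(p)=0$ at an interior point. By the maximum principle, every component of $\{u>u(p)\}$ meets $\partial D$. This set meets $\partial D$ in an arc, so it is connected. Likewise $\{u<u(p)\}$ is connected. By \ref{F:hw}, there are four short segments issuing from $p$ on which $u-u(p)$ has, in cyclic order, the signs $+,-,+,-$. Joining the two positive segments inside $\{u>u(p)\}$ produces a Jordan curve that separates the two negative ones. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:phi}, (iii)]
We have $Y_\omega=\alpha$ on $\partial X$ and $\omega\cdot\dd Y_\omega=\dd_x\fhi\neq0$. A vector in $\ker\dd Y_\omega$ is thus tangent to a disc $D(\omega,t)$, or tangent to $\partial X$ at a pole. In the first case it is zero, because $\dd Y_\omega$ maps each tangent plane of the disc onto $\omega^\perp$ by Lemma \ref{lem:kneser}. In the second case it is zero because $\alpha$ is a diffeomorphism.

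So $\dd Y_\omega$ is everywhere invertible. In particular $|Y_\omega|$ has no interior maximum, and $Y_\omega$ maps the interior of $X$ into that of $\B$. Hence $Y_\omega:X\to\B$ is a covering, and it has one sheet over $\partial\B$.
\end{proof}

\section{Radon transforms}\label{sec:radon}

\subsection{Definition}

Let $\Omega\subset\R^3$ be an open ball. Consider $\fhi\in C^5$ and $0<a\in C^4$, defined on a neighbourhood of $\overline\Omega\times\Ss^2$. We call the pair $(\fhi,a)$ \emph{admissible} if each $Y_\omega$ is injective on $\overline\Omega$ with invertible differential. This is an open condition, and it implies that $\dd_x\fhi\neq0$. For $h\in L^1(\Omega)$, define $R_ah(\omega,\cdot)\in L^1(\R)$ by requiring that
\[
\int_\R R_ah(\omega,t)\,\chi(t)\,\dd t=\int_\Omega a(x,\omega)\,h(x)\,\chi\big(\fhi(x,\omega)\big)\,\dd x
\]
for all continuous $\chi$. We put
\[
J(x,\omega):=|\det\dd Y_\omega(x)|,\qquad b:=J/a,
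\]
and define $R_b$ in the same way.

Fix $x$. The homogeneous map $\xi\mapsto\zeta:=\partial_x\fhi(x,\xi)$ has Jacobian $J>0$. Therefore $\omega\mapsto\nu:=\zeta/|\zeta|$ is a local diffeomorphism of $\Ss^2$, hence a diffeomorphism. Comparing volumes of cones gives
\begin{equation}\label{eq:jacobian}
\dd\nu=|\zeta|^{-3}J\,\dd\omega .
\end{equation}

\begin{remark}
Applied to $\fhi_g$, this says that $(x,\omega)\mapsto\nabla\fhi/|\nabla\fhi|$ identifies $X\times\Ss^2$ with the unit tangent bundle of $X$. We recover the foliation by Gauss lifts of minimal discs found in \cite{ALLS26a}.
\end{remark}

\subsection{Inversion up to a compact operator}

Let
\[
Z:=\{(x,r,\theta)\in\overline\Omega\times[0,\infty)\times\Ss^2:\ x+r\theta\in\overline\Omega\}.
\]
To $\kappa\in C(Z)$ we associate the operator
\begin{equation}\label{eq:K}
Kh(x):=\int_\Omega\kappa\Big(x,|y-x|,\frac{y-x}{|y-x|}\Big)\frac{h(y)}{|y-x|^2}\,\dd y .
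\end{equation}
Its norm on $L^1(\Omega)$ is at most $C\|\kappa\|_{C^0}$. It is compact, since cutting off the kernel near the diagonal approximates it in norm by operators with continuous kernels.

\begin{prop}\label{prop:inversion}
For each admissible pair there is $\kappa\in C(Z)$ such that
\begin{equation}\label{eq:inversion}
\int_\Omega(h+Kh)\,\chi\,\dd x=-\frac1{8\pi^2}\int_{\Ss^2}\int_\R R_ah\ \partial_t^2R_b\chi\ \dd t\,\dd\omega
\end{equation}
for all $h\in L^1(\Omega)$ and $\chi\in C_c^\infty(\Omega)$. The function $\kappa$ depends continuously on $(\fhi,a)\in C^5\times C^4$, and it is analytic near $Z$ if the pair is analytic.
\end{prop}

\begin{proof}
Both sides are continuous in $h\in L^1$, so we may take $h\in C_c^\infty(\Omega)$. It then suffices to prove that
\begin{equation}\label{eq:pointwise}
-\frac1{8\pi^2}\int_{\Ss^2}b(x,\omega)\,(\partial_t^2R_ah)\big(\omega,\fhi(x,\omega)\big)\,\dd\omega=h(x)+Kh(x),
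\end{equation}
since pairing with $\chi$ and integrating by parts in $t$ gives \eqref{eq:inversion}.

\smallskip
\emph{The kernel.} For $(x,\rho,\theta)\in Z$, define functions of $\omega$ by
\[
\psi_\rho:=\int_0^1\theta\cdot\partial_x\fhi(x+\lambda\rho\theta,\omega)\,\dd\lambda,\qquad m_\rho:=b(x,\omega)\,a(x+\rho\theta,\omega).
\]
Thus $\rho\psi_\rho=\fhi(x+\rho\theta,\omega)-\fhi(x,\omega)$, while $\psi_0=\theta\cdot\zeta$ and $m_0=J$. The gradient of the homogeneous extension of $\psi_\rho$ is $\big(Y_\omega(x+\rho\theta)-Y_\omega(x)\big)/\rho$, or $\dd Y_\omega(x)\theta$ if $\rho=0$. It never vanishes, and its radial component is $\psi_\rho$. So $0$ is a regular value of $\psi_\rho$ on $\Ss^2$. By compactness there is $\sigma_0>0$ such that every $\sigma\in[-\sigma_0,\sigma_0]$ is a regular value, for all points of $Z$. For such $\sigma$, let
\[
I(x,\rho,\theta,\sigma):=\int_{\{\psi_\rho=\sigma\}}\frac{m_\rho}{|\nabla_\omega\psi_\rho|}\,\dd\ell,
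\]
where $\dd\ell$ is arclength. Here $\psi$ is $C^4$ and $m$ is $C^3$. By the implicit function theorem, the compact curves $\{\psi_\rho=\sigma\}$ for nearby parameters are graphs over a fixed curve. Hence $I$ is $C^3$, depends continuously on $(\fhi,a)$, and is analytic if they are. The function
\[
\kappa(x,r,\theta):=-\frac1{8\pi^2}\int_0^1(\partial_\rho\partial_\sigma^2I)(x,\lambda r,\theta,0)\,\dd\lambda
\]
therefore has the stated regularity.

\smallskip
\emph{Mollification.} Take an even $\eta\in C_c^\infty(-1,1)$ of integral $1$, and let $\eta_\eps(t)=\eps^{-1}\eta(t/\eps)$. For $y=x+r\theta$ and $\rho\in\{0,r\}$, put
\[
E^\rho_\eps(x,y):=-\frac1{8\pi^2}\int_{\Ss^2}\eta_\eps''(r\psi_\rho)\,m_\rho\,\dd\omega .
\]
Mollifying $R_ah$ in $t$ shows that the left side of \eqref{eq:pointwise} is the limit of $\int E^r_\eps(x,y)h(y)\,\dd y$ as $\eps\to0$. On the other hand, by \eqref{eq:jacobian},
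\[
E^0_\eps(x,y)=-\frac1{8\pi^2}\int_{\Ss^2}\eta''_{\eps/|\zeta|}\big((y-x)\cdot\nu\big)\,\dd\nu .
\]
So $\int E^0_\eps(x,y)h(y)\,\dd y\to h(x)$, by Radon's formula \ref{F:radon}.

It remains to treat the difference. If $\eps\le\sigma_0r$, the coarea formula and two integrations by parts give
\[
E^r_\eps-E^0_\eps=-\frac1{8\pi^2r^3}\int_\R\eta_{\eps/r}(\sigma)\,\partial_\sigma^2\big[I(x,r,\theta,\sigma)-I(x,0,\theta,\sigma)\big]\,\dd\sigma .
\]
This is $O(r^{-2})$, and it tends to $r^{-2}\kappa(x,r,\theta)$ as $\eps\to0$. If $\eps>\sigma_0r$, then $|\psi_r-\psi_0|+|m_r-m_0|\le Cr$ gives directly
\[
|E^r_\eps-E^0_\eps|\le C(\eps^{-4}r^2+\eps^{-3}r)\le C'r^{-2}.
\]
Dominated convergence now yields \eqref{eq:pointwise}.
\end{proof}

\subsection{The analytic case}

\begin{prop}\label{prop:translation}
Let $\kappa$ be analytic near $Z$. If $h\in L^1(\Omega)$ has compact support in $\Omega$ and $h+Kh=0$ in $\Omega$, then $h=0$.
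\end{prop}

\begin{proof}
Choose an open ball $\Omega'\Subset\Omega$ containing the support of $h$. For small $\tau\in\R^3$, the translate $h_\tau:=h(\cdot+\tau)$ is supported in $\Omega'$, and it satisfies
\[
h_\tau+K_\tau h_\tau=0\quad\text{in }\Omega' .
\]
Here $K_\tau$ is the operator \eqref{eq:K} on $L^1(\Omega')$ built from $\kappa(x+\tau,r,\theta)$. Translation does not move the singularity of the kernel. Since $Z$ is compact, the Taylor series of $\kappa(x+\tau,r,\theta)$ in $\tau$ converges uniformly for small $\tau$. Hence $\tau\mapsto K_\tau$ is analytic in operator norm.

The kernel of $1+K_0$ is finite-dimensional. By Weierstrass' theorem there are polynomials $p_1,\dots,p_d$ such that no nonzero element of this kernel is orthogonal to all of them. Define
\[
T_\tau:L^1(\Omega')\to L^1(\Omega')\times\R^d,\qquad T_\tau u:=\Big(u+K_\tau u,\ \Big(\int up_j\Big)_j\Big).
\]
The operator $T_0$ is injective and Fredholm, so it has a bounded left inverse $\Lambda$. For small $\tau$, the operator $\Lambda T_\tau$ is invertible and its inverse is analytic in $\tau$. Moreover,
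\[
T_\tau h_\tau=\Big(0,\ \Big(\int h(x)\,p_j(x-\tau)\,\dd x\Big)_j\Big)
\]
is a polynomial in $\tau$. Consequently $h_\tau=(\Lambda T_\tau)^{-1}\Lambda(T_\tau h_\tau)$ is an analytic function of $\tau$ near $0$, with values in $L^1(\Omega')$.

Let $\chi\in C_c(\R^3)$. For every $x\in\R^3$, the function
\[
\tau\longmapsto(h*\chi)(x+\tau)=\int h_\tau(y)\,\chi(x-y)\,\dd y
\]
is analytic near $0$. So $h*\chi$ is analytic on $\R^3$. It has compact support, hence it vanishes. Since $\chi$ is arbitrary, $h=0$.
\end{proof}

\subsection{Stability}

\begin{proof}[Proof of Theorem \ref{thm:radon}]
Let $g_0$ be analytic and area simple. We identify $X$ with $\B$ by one of the analytic diffeomorphisms $Y_\omega$ of $g_0$. For an area simple metric $g$, let $a_g:=|\nabla\fhi_g|_g\sqrt{\det g}$. By the coarea formula, the transform $R_a$ of the pair $(\fhi_g,a_g)$ is the transform $R$ of $g$.

By Theorem \ref{thm:phi}, the pair $(\fhi_{g_0},a_{g_0})$ continues analytically to an admissible pair on a ball $\Omega\supset\B$. Extend functions on $\B$ by zero. The map $h\mapsto h+Kh$ from $L^1(\B)$ to $L^1(\Omega)$ is a compact perturbation of an isometry, and it is injective by Proposition \ref{prop:translation}. It is therefore bounded below:
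\begin{equation}\label{eq:below}
\|h\|_{L^1(\B)}\le C\|h+Kh\|_{L^1(\Omega)} .
\end{equation}

Now let $g$ be smooth and $C^{20}$-close to $g_0$. By Theorem \ref{thm:phi} with $k=5$, it is area simple, and $(\fhi_g-\fhi_{g_0},a_g-a_{g_0})$ is small in $C^5\times C^4$ on $\B\times\Ss^2$. Extending this difference by a bounded linear extension operator, we obtain an admissible pair on $\Omega$. By Proposition \ref{prop:inversion}, its operator $K$ is close in norm to that of $g_0$. So \eqref{eq:below} persists, with $2C$ in place of $C$.

Finally, $\|R_b\chi\|_{C^0}\le C\|\chi\|_{C^0}$ because $\dd_x\fhi\ne0$ on $\overline\Omega\times\Ss^2$. Taking the supremum over $|\chi|\le1$ in \eqref{eq:inversion} gives
\[
\|h+Kh\|_{L^1(\Omega)}\le C\sup_\omega\|\partial_t^2Rh(\omega,\cdot)\|_{\cM}. \qedhere
\]
\end{proof}

\section{Geometric rigidity}\label{sec:rigidity}

In this section $g$ is area simple, and constants may depend on $g$.

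\subsection{The boundary area spectrum}

\begin{lemma}\label{lem:calibration}
Let $f$ be small in $C^8$, and put $g'=e^{2f}g$ and $h=e^{2f}-1$. Then, on $\Ss^2\times(-1,1)$,
\[
0\le\cA_g+Rh-\cA_{g'}\le C\|h\|_{C^1}^2 .
\]
\end{lemma}

\begin{proof}
The area element of $g'$ is $1+h$ times that of $g$, so $D=D(\omega,t)$ has $g'$-area $\cA_g+Rh$. By Theorem \ref{thm:phi} with $k=2$, $\cA_{g'}$ is the area of a $g'$-minimizing disc $D'$ with the same boundary. This gives the first inequality.

For the second, use $Y_\omega$ as coordinates $y\in\B$, rotated so that $y_3=\fhi_g(\cdot,\omega)$. Let $n$ be the unit normal of the level sets of $y_3$, and recall that $\beta:=\iota_n\vol_g$ is closed. Write $\dd h\wedge\beta=Q\,\dd y_1\wedge\dd y_2\wedge\dd y_3$, and set
\[
p(y):=\int_0^{y_1}Q(\sigma,y_2,y_3)\,\dd\sigma,\qquad\Theta:=(1+h)\beta-p\,\dd y_2\wedge\dd y_3 .
\]
Then $|p|\le C\|h\|_{C^1}$, the form $\Theta$ is closed, and $\int_D\Theta=\cA_g+Rh$.

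We have $\dd y_2\wedge\dd y_3=\iota_V\vol_g$ for a bounded vector field $V$ parallel to $\partial_{y_1}$. This field is tangent to the discs, hence orthogonal to $n$. Therefore
\[
|\Theta|_g=\sqrt{(1+h)^2+p^2|V|^2}\le(1+h)\big(1+C\|h\|_{C^1}^2\big).
\]
Stokes' theorem now gives
\[
\cA_g+Rh=\int_{D'}\Theta\le\big(1+C\|h\|_{C^1}^2\big)\cA_{g'} .
\]
The constants are uniform in $\omega$ by compactness, and $\cA_{g'}\le\cA_g+Rh$ is bounded.
\end{proof}

\subsection{Local rigidity}

\begin{lemma}\label{lem:interp}
For $h\in C^{11}(X)$ and $\omega\in\Ss^2$,
\[
\|\partial_t^2Rh(\omega,\cdot)\|_{\cM}\le C\|Rh\|_{L^\infty}^{8/11}\|h\|_{C^{11}}^{3/11}.
\]
\end{lemma}

\begin{proof}
In the coordinates $y=Y_\omega(x)$, the number $Rh(\omega,t)$ is the Euclidean integral over $\B\cap\{y\cdot\omega=t\}$ of a function $H$. This function is $h$ times a smooth density, so $\|H\|_{C^{11}}\le C\|h\|_{C^{11}}$, uniformly in $\omega$. For $\vartheta\in\R/2\pi\mathbb Z$, put
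\[
G(\vartheta):=Rh(\omega,\cos\vartheta)=\sin^2\vartheta\int_{\B\cap\omega^\perp}H(w\sin\vartheta+\omega\cos\vartheta)\,\dd w .
\]
Then $\|G\|_{C^{11}}\le C\|h\|_{C^{11}}$, and both $G$ and $G'$ vanish at $0$ and $\pi$.

The function $Rh(\omega,\cdot)$ is continuous on $\R$ and vanishes outside $(-1,1)$. Inside this interval, its derivative at $t=\cos\vartheta$ is $-G'(\vartheta)/\sin\vartheta$. The $C^1$ norm of this quotient on $[0,\pi]$ is at most $C\|G\|_{C^3}$. So the total variation of $\partial_tRh(\omega,\cdot)$, including its jumps at $t=\pm1$, is at most $C\|G\|_{C^3}$. We conclude by \ref{F:interp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\cU_\alpha$ be the set of smooth metrics in the union of the open neighbourhoods given by Theorem \ref{thm:radon}. It is open, consists of area simple metrics, and contains all the analytic ones. Area simplicity is a $C^{20}$-open condition by Theorem \ref{thm:phi}(i), so $\cU_\alpha$ is dense among area simple metrics by \ref{F:dense}.

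Let $g\in\cU_\alpha$, and let $f$ be small in $C^{11}$. Put $h=e^{2f}-1$ and $\delta=\|\cA_{e^{2f}g}-\cA_g\|_{L^\infty}$. We may assume that $\|h\|_{C^{11}}\le1$. Lemma \ref{lem:calibration} and \ref{F:interp} give
\[
\|Rh\|_{L^\infty}\le\delta+C\|h\|_{C^1}^2\le\delta+C\|h\|_{L^1}^{10/7}.
\]
Theorem \ref{thm:radon} and Lemma \ref{lem:interp} then give
\[
\|h\|_{L^1}\le C\|Rh\|_{L^\infty}^{8/11}\le C\delta^{8/11}+C\|h\|_{L^1}^{80/77}.
\]
Since $80/77>1$, the last term is absorbed by the left side once $f$ is small enough. As $|f|\le|h|$ for small $f$, we obtain $\|f\|_{L^1}\le C\delta^{8/11}$.
\end{proof}

\end{document}
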